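\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Cobounding colorings beyond odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all connected graphs $T$ for which $\thom(T,K_n)$ satisfies the Babson-Kozlov identity $w_1^{n-2}=0$ for every $n\geq 3$, and we compute the height of $w_1$ for triangle-free $T$ and large $n$. We also determine exactly which Schrijver graphs are test graphs, and exhibit infinitely many Kneser test graphs of every chromatic number at least three.
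\end{abstract}

\maketitle

\section{Preliminaries}

All graphs are finite and simple, and $[n]:=\{1,\dots,n\}$.

\begin{df}
A point $\sigma$ of $\thom(T,G)$ assigns to every $v\in V(T)$ a probability vector $\sigma(v)$ on $V(G)$, so that the supports at adjacent vertices are completely joined in $G$. The points with given supports form an open cell. When $\sigma$ is a cell, $\sigma(v)$ denotes the support.
\end{df}

We write $X_n(T):=\thom(T,K_n)$. A {\it flip} of $T$ is an involution $\gamma$ which reverses some edge. It acts freely on $X_n(T)$. The {\it height} $h(X)$ of a free $\zz$-space is the largest $j$ such that $w_1^j\neq0$ in $H^j(X/\zz;\zz)$. The Babson-Kozlov conjecture says that $w_1^{n-2}(X_n(C_{2r+1}))=0$ for $n\geq3$. After partial results in \cite{BK1,BK2}, it was proved by Schultz \cite{S1,S2}, and Kozlov \cite{Ko} found an explicit cobounding cochain. Our first result describes the full range of this identity.

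\begin{thm}\label{thm:bk}
Let $T$ be a connected graph with a flip $\gamma$. If $T$ contains a triangle, or if $v$ and $\gamma v$ have a common neighbor for some vertex $v$ {\rm(}possibly $v=\gamma v${\rm)}, then $w_1^{n-2}(X_n(T))=0$ for all $n\geq3$. In every other case $w_1^{n-2}(X_n(T))\neq0$ for infinitely many $n$.
\end{thm}

The sufficiency of the second condition, which covers the odd cycles, is contained in \cite{S2}. Matsushita \cite{Ma} gave a 3-chromatic example in which the identity fails for $n=3$.

As in \cite{DS}, we call $(T,\gamma)$ a {\it Stiefel-Whitney test graph} if $h(X_n(T))\leq n-\chi(T)$ for all $n\geq\chi(T)$. The original definition in \cite{IAS} asks for equality; we compare the two at the end. Theorem~\ref{thm:bk} classifies the connected Stiefel-Whitney test graphs with $\chi(T)=3$.

For higher chromatic numbers we use $B=B(T):=\thom(K_2,T)$. It carries the free involution $\alpha$ induced by the flip of $K_2$, and $\alpha$ commutes with $\gamma$. Set $B_j:=B\times_\gamma S^j$, where $\gamma$ acts antipodally on the sphere. This is a free $\zz$-space under $\alpha$. For $n\geq\chi(T)$ set
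\[\eta(n):=\max\{j\,|\,h(B_j)\leq n-2\}.\]

\begin{thm}\label{thm:height} {\rm (Height formula).}
Let $T$ be a graph of maximal degree $d$ with a flip $\gamma$, and let $q\geq2$ be a power of two larger than $\dim B$.
\begin{enumerate}
\item[(a)] We have $h(X_n(T))\leq\eta(n)$, with equality if $T$ is triangle-free and $n\geq4d-2$.
\item[(b)] We have $\eta(n+q)\geq\eta(n)+q$, with equality if $n>q$.
\item[(c)] If $T$ is triangle-free, then $(T,\gamma)$ is a Stiefel-Whitney test graph if and only if $\eta(n)\leq n-\chi(T)$ for $q<n\leq2q$.
\end{enumerate}
\end{thm}

The inequality in (a) is a homological form of the method of \cite{S2}. What is new is that this method is exact for each fixed triangle-free graph. Earlier descriptions of $\thom$ complexes by means of $B$, see \cite{S2,DS}, pass to the limit over ever finer graphs $T$.

The Kneser graph $KG_{r,k}$ is the disjointness graph of the $r$-subsets of $\Z_{2r+k}$. The Schrijver graph $SG_{r,k}$ is its subgraph induced by the sets without two consecutive elements. Both have chromatic number $k+2$, and $SG_{r,k}$ is vertex critical \cite{Lo,Sc}. Note that $SG_{r,1}=C_{2r+1}$. A graph $T$ is a {\it homotopy test graph} if $\chi(G)\geq\chi(T)+j$ whenever $\thom(T,G)$ is $(j-1)$-connected. For odd cycles this property is the Lov\'asz conjecture, proved in \cite{BK2}. For $r=1$ we get the complete graphs, which are test graphs in both senses \cite{BK1}.

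\begin{thm}\label{thm:sg}
Let $r\geq2$ and $k\geq1$.
\begin{enumerate}
\item[(a)] The graph $SG_{r,k}$ is a Stiefel-Whitney test graph for some flip if and only if $k\leq2$. The same is true for $KG_{r,k}$.
\item[(b)] The graph $SG_{r,k}$ is a homotopy test graph if and only if $k\leq2$, or $k=4$ and $r$ is even.
\item[(c)] The graph $KG_{r,k}$ is a homotopy test graph if the interval $[2r,2r+k]$ contains a multiple of some $2^s>2k$.
\end{enumerate}
\end{thm}

The positive cases of (a) and (b) come from the work of Schultz \cite{S2,S3}. He obtained the negative part of (b) for $k\notin\{1,2,4,8\}$ and sufficiently large $r$, and for $k=8$ and sufficiently large odd $r$, in \cite{S3}, and for $k\equiv3\pmod4$ in \cite{S4}. Part (b) settles all remaining cases. According to \cite{Ko2}, Lov\'asz suggested that further Kneser graphs could be test graphs. For every $k$, part (c) confirms this for a set of $r$ of positive density; the examples with $r\geq2$ in \cite{S2,S3} have $k\leq4$.

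We now fix some notation. Cellular chains are denoted by $C(\cdot)$, and $\widetilde C(\cdot)$ is the kernel of the augmentation. A bar denotes the quotient by $\alpha$, and $\Ind T$ is the complex of independent sets of $T$. The space $\Sigma:=\thom(K_2,K_n)$ is an antipodal $(n-2)$-sphere. The composition map of \cite{S2} is
\[\mu:B(T)\times X_n(T)\ra\Sigma,\qquad
((a,a'),\sigma)\mapsto\Big(\sum_v a_v\sigma(v),\sum_v a'_v\sigma(v)\Big).\]
It is cellular, commutes with $\alpha$, and is invariant under the automorphisms of $T$.

\section{Proof of the Height Formula}

We start with a standard estimate, see \cite{Me}.

\begin{lm}\label{lm:ind}
If $G$ has $s$ vertices and all degrees are at most $d$, where $d\geq1$, then $\widetilde H_{i-1}(\Ind G;\Z)=0$ for $i<s/2d$.
\end{lm}
\pr This is clear if $G$ has no edges. Otherwise choose an edge $vw$, and obtain $G'$ by deleting $v$, $w$ and their neighbors, at most $2d$ vertices in all. The sequence $\widetilde H_{i-2}(\Ind G')\ra\widetilde H_{i-1}(\Ind G)\ra\widetilde H_{i-1}(\Ind(G-vw))$ is exact, so the claim follows by induction on the number of edges.
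\qed

\vspace{5pt}

Let $M(T)$ be the chain complex of $\alpha$-equivariant graded maps $C(B)\ra\widetilde C(\Sigma)$, over the integers. Then $H_i(M(T))=H_\alpha^{n-2-i}(B)$, where $H^*_\alpha$ is the cohomology of the quotient by $\alpha$ with coefficients $\Z$ twisted by $(-1)^{n-1}$. The adjoint of $\mu$ is a chain map $\Theta:\widetilde C(X_n(T))\ra M(T)$.

\begin{lm}\label{lm:stable}
Let $T$ be triangle-free, with all degrees at most $d$, and let $n\geq2d\geq2$. Then the mapping cone of $\Theta$ has no homology in degrees $\leq2n-4d$.
\end{lm}
\pr Let $F$ be a contravariant functor from the subsets of $V=V(T)$ to chain complexes. Write $F_S$ for the total complex of
\[F(S)\ra\bigoplus_{v\in S}F(S\setminus v)\ra\dots\ra F(\emptyset),\]
graded so that $F(S)$ keeps its degrees. If no $F_S$ has homology in degrees $\leq i$, then neither does $F(V)$. This follows by induction on $|V|$, applied to $F$ and to the homotopy fiber of $F(\cdot\cup v)\ra F(\cdot)$, both as functors on the subsets of $V\setminus v$. We take $F(S)$ to be the cone of $\Theta$ for the induced subgraph $T[S]$.

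The map $\Theta$ is a quasi-isomorphism for an edgeless graph, where both sides are acyclic, and for an edge, where it is the identity. It is also one for a complete bipartite graph, since passing to one edge induces homotopy equivalences of both $X_n$ and $B$. So $F_S$ is acyclic if $T[S]$ is edgeless or complete bipartite.

Consider any other $S$. The complex $M_S$ is equivalent to the part of $M(T[S])$ supported on the cells of $B$ which use all vertices of $S$. There are no such cells, so $M_S$ is acyclic.

For $X_n$ we use a variant of the complex $\thom_{\!+}$ of \cite{BK2}. Take the augmented chain complex of the simplex on $[n]$, whose basis consists of all subsets of $[n]$, and add a generator $*$ of degree $0$ with $\partial*=-\emptyset$. In the tensor product of copies of this complex indexed by $V$, let $L(T)$ be spanned by the words which have disjoint subsets at adjacent vertices. The substitution $\{c\}\mapsto\{c\}+*$ defines a chain map $C(X_n(T))\ra L(T)$. It is a section of the projection killing all words which contain $*$ or $\emptyset$. The kernel of that projection is acyclic, as one sees by filtering by the total size of the subsets. So the section is a quasi-isomorphism. It commutes with restriction to induced subgraphs, if at each deleted vertex we send $*$ to $1$ and all subsets to $0$.

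Hence $\widetilde C(X_n)_S$ is equivalent to the span of the words in $L(T[S])$ without $*$. Read color by color, such a word is a tuple $(I_1,\dots,I_n)$ of independent sets, and has degree $\sum|I_c|-|S|$. This span is therefore a shifted $n$th tensor power of the augmented chain complex of $\Ind T[S]$.

If $\Ind T[S]$ were disconnected, then $S$ would split into two completely joined parts. Both would be independent, since $T$ has no triangles, and $T[S]$ would be complete bipartite. So $\Ind T[S]$ is connected. Set $e:=\max(2,\lceil|S|/2d\rceil)$. By Lemma~\ref{lm:ind} and the K\"unneth formula, the homology of $\widetilde C(X_n)_S$ lies in degrees at least $ne-|S|\geq e(n-2d)\geq2n-4d$. That of $F_S$ lies one degree higher.
\qed

\vspace{5pt}

The next lemma is an instance of the classical localization argument. It holds for any finite complex $B$ with commuting involutions $\alpha$ and $\gamma$, where $\alpha$ is free. Let $t$ and $u$ be the Euler classes of the line bundles over $\overline B_\infty=\overline B\times_\gamma S^\infty$ associated to $\alpha$ and to $\gamma$. We may take them modulo $2$, or with twisted integer coefficients. In both cases $2t=2u=0$.

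\begin{lm}\label{lm:loc}
Let $q\geq2$ be a power of two larger than $\dim B$. If $t^c$ vanishes on $B^\gamma/\alpha$, then $t^{c+q}=t^cu^q$.
\end{lm}
\pr The fixed set of $\gamma$ in $\overline B$ is $\Phi=B^\gamma/\alpha\sqcup B^{\alpha\gamma}/\alpha$. The class $t^c(t^q-u^q)$ vanishes on $\Phi\times\R{\mathbb P}^\infty$. Indeed, over the first part $t^c=0$. Over the second part $t^2=x^2+u^2$, where $x$ is the Euler class of $B^{\alpha\gamma}\ra B^{\alpha\gamma}/\alpha$, so $t^q=x^q+u^q=u^q$. Finally, the pair $(\overline B_\infty,\Phi\times\R{\mathbb P}^\infty)$ has no cohomology above $\dim B$, because $\gamma$ acts freely outside $\Phi$.
\qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:height}.}
We work modulo $2$. Call a chain map {\it admissible} if it is equivariant and preserves the augmentation. Recall the following consequence of the transfer sequences: $h(X)\geq j$ if and only if there is an admissible map $C(S^j)\ra C(X)$, and $h(X)\leq j$ if and only if there is an admissible map $C(X)\ra C(S^j)$.

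(a) An admissible map $C(S^j)\ra C(X_n(T))$, combined with $\mu$, gives an admissible map $C(B_j)=C(B)\otimes_\gamma C(S^j)\ra C(\Sigma)$. This proves the inequality.

Conversely, let $j=\eta(n)$. The flipped edge gives an antipodal $S^j$ inside $B_j$, so $j\leq n-2\leq2n-4d$. Let $M^+$ be the complex of those $\alpha$-equivariant graded maps $C(B)\ra C(\Sigma)$ which pull the augmentation back to a scalar multiple of the augmentation. This scalar is an augmentation of $M^+$, with kernel $M(T)$. An admissible map $C(B_j)\ra C(\Sigma)$ exists, and its adjoint is an admissible map $C(S^j)\ra M^+$. By Lemma~\ref{lm:stable}, the cone of $C(X_n(T))\ra M^+$ has no homology in degrees $\leq j$. As $C(S^j)$ is free over the group ring and has length $j$, our map lifts to $C(X_n(T))$ up to equivariant homotopy. The lift is admissible, so $h(X_n(T))\geq j$.

(b) Set $N:=n-1$. A coloring gives an $\alpha$-map $B\ra S^{N-1}$, so $t^{N+q}=t^Nu^q$ by Lemma~\ref{lm:loc}. The decomposition $S^{j+q}=S^j*S^{q-1}$ and the Thom isomorphism give a map
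\[H^N(\overline B_j)\cong H^{N+q}(\overline B_{j+q},\overline B_{q-1})\ra H^{N+q}(\overline B_{j+q}),\]
which takes $t^N$ to $t^Nu^q=t^{N+q}$. This proves the inequality. If $n>q$, then $N+q-1>\dim\overline B_{q-1}$, so the map is injective, and equality follows.

(c) By (b), the stated condition implies $\eta(n)\leq n-\chi(T)$ for all $n\geq\chi(T)$, and it is implied by the same inequality for all large $n$. Now apply (a).
\qed

\section{Proof of the Vanishing Criterion}

Here we follow the cochain method of \cite{Ko}, and view a cochain modulo $2$ as a set of cells of $X_n(T)$. The transfer $\tr$ takes a cell to its orbit. It commutes with the coboundary $\delta$ and kills $\gamma$-invariant cochains. Let $A_v$ consist of the $(n-2)$-cells with $\sigma(v)=[n-1]$. For $v\neq w$, let $A_{v,w}$ consist of the $(n-3)$-cells with $\sigma(v)\cup\sigma(w)=[n-1]$. For cycles, the next lemma is the one proved in \cite{Ko}.

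\begin{lm}\label{lm:cob}
If $v\neq w$ have a common neighbor, then $\delta A_{v,w}=A_v+A_w$.
\end{lm}
\pr Let the $(n-2)$-cell $\tau$ lie in $A_v\cup A_w$ or have a facet in $A_{v,w}$. The common neighbor has color $n$, so $\tau(v)\cup\tau(w)=[n-1]$. If these two sets are disjoint, then exactly one other vertex has two colors. In that case $\tau$ has two facets in $A_{v,w}$, and $\tau\notin A_v\cup A_w$. Otherwise the sets share exactly one color, which may be deleted from either of them, unless that set is a singleton. It remains to note that $\tau(w)$ is then a singleton exactly when $\tau\in A_v$, and symmetrically.
\qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:bk}.}
Let $z$ be an endpoint of a flipped edge. Restrict to this edge and pull back one top cell of $\overline\Sigma=\R{\mathbb P}^{n-2}$. This gives $w_1^{n-2}=[\tr A_z]$. A flip of a connected bipartite graph exchanges its sides, so under either hypothesis $T$ is not bipartite. Hence any two vertices are joined by a walk of even length, and Lemma~\ref{lm:cob} gives $w_1^{n-2}=[\tr A_v]$ for every $v$.

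If $v$ lies in a triangle, then $A_v$ is empty. If $v=\gamma v$, then $\tr A_v=0$. If $v\neq\gamma v$ have a common neighbor, write the invariant set $A_{v,\gamma v}$ as $K+\gamma K$. By Lemma~\ref{lm:cob}, the cochain $A_v+\delta K$ is invariant, so $\tr A_v=\delta\tr K$.

If both hypotheses fail, then $T$ is triangle-free and $B^\gamma$ is empty. Lemma~\ref{lm:loc} with $c=0$ gives $t^q=u^q$, which vanishes on $\overline B_{q-1}$. Thus $\eta(q+1)\geq q-1$. By Theorem~\ref{thm:height}, $h(X_n(T))=n-2$ for all large $n\equiv1\pmod q$.
\qed

\section{Proof of the Theorem on Kneser and Schrijver Graphs}

These graphs contain triangles when $r\leq k$, so Lemma~\ref{lm:stable} does not apply to them directly. We reduce to subgraphs with $k=1$.

Let $\cf$ be any family of $r$-subsets of a set $\Omega$ of size $2r+k$, with $r\geq2$ and $k\geq1$, and let $T$ be its disjointness graph. Set $X:=X_n(T)$, $N:=n-1$, $j:=N-k$, and assume that $N\geq4k(r+1)$. Fix $o\in\Omega$, and let $T_0$ be the subgraph of the members avoiding $o$. Let $X^0\supseteq X$ consist of the assignments of probability vectors to $V(T)$ which restrict to a point of $X_n(T_0)$. Clearly $X^0\simeq X_n(T_0)$.

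We replace $B$ by a smaller model. Let $Q$ be the cubical complex of those $x\in[-1,1]^\Omega$ for which both $\{i\,|\,x_i=1\}$ and $\{i\,|\,x_i=-1\}$ contain a member of $\cf$. Then $\dim Q\leq k$. Set $\alpha x:=-x$ and $Q_0:=Q\cap\{x_o=0\}$. Let $a(x)$ be the probability vector on $\cf$ with $a_S(x)$ proportional to $\prod_{i\in S}\max(x_i,0)$. Then $x\mapsto(a(x),a(-x))$ is an equivariant homotopy equivalence $(Q,Q_0)\ra(B(T),B(T_0))$. Indeed, by rescaling and truncating coordinates, $Q$ is a deformation retract of the open subset of $\R^\Omega$ on which this map is defined. On that subset, $(a,a')\mapsto\sum_S(a_S-a'_S)1_S$ is an inverse up to linear homotopies. We obtain
\[\Theta:H_i(X^0,X)\ra H^{N-i}_\alpha(Q,Q_0),\]
which, together with the absolute maps $\Theta$, forms a map of long exact sequences, up to signs. It is the slant product with the pullback of the generator of $H^N(\R^N,\R^N\setminus0)$ under
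\begin{equation}\label{eq:f}
(x,\sigma)\mapsto\Big(\sum_S(a_S(x)-a_S(-x))\,\sigma(S)_c\Big)_{c\in[N]}.
\end{equation}

Next we parametrize the standard colorings. Let $H\subset\R^\Omega$ be the union of the segments $[0,e_i]$. We say that $y\in H^N$ {\it occupies} $i$ if $y_c=e_i$ for some $c$. Let $Y$ consist of the points occupying at least $k+1$ elements. Let $Y^0\supseteq Y$ consist of those occupying at least $k$ elements other than $o$. Put $y_c(S):=\sum_{i\in S}y_{c,i}$, and define $\psi:(Y^0,Y)\ra(X^0,X)$ by taking $\psi(y)(S)$ proportional to
\[\Big(y_1(S),\dots,y_N(S),\prod_c(1-y_c(S))\Big).\]
This is well defined: the sets receiving a color $c\leq N$ share an element, and those receiving the color $n$ avoid all occupied elements.

Every nonzero coordinate of \eqref{eq:f} at $(x,\psi(y))$ has the same sign as the corresponding coordinate of
\[f(x,y):=(\langle x,y_c\rangle)_{c\in[N]}.\]
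So $\Theta\psi_*$ can be computed with $f$ in place of \eqref{eq:f}. We denote it by $\Theta$ as well.

\begin{lm}\label{lm:star}
The space $Y$ is $(j-2)$-connected, and $\Theta:\pi_{j-1}(Y)\ra H^k_\alpha(Q)$ is onto. If $k\geq2$, then its kernel maps to zero in $\pi_{j-1}(X)$.
\end{lm}
\pr {\it Step 1: connectivity.} For $b\leq|\Omega|$, the space $Y(N,b)$ of points occupying at least $b$ elements is $(N-b-1)$-connected. This is trivial if $b=0$ or $N<b$. Otherwise, splitting off one coordinate presents $Y(N,b)$ as the union of the mapping cylinders of the inclusions $Y(N-1,b)\subseteq Y_i$, for $i\in\Omega$, along their common end. Here $Y_i$ consists of the points occupying at least $b-1$ elements other than $i$. It deformation retracts to the space $Y(N-1,b-1)$ for $\Omega\setminus i$, so induction applies. In particular $Y$ is $(j-2)$-connected, $Y^0$ is $(j-1)$-connected, and $\Pi:=\pi_j(Y^0,Y)=H_j(Y^0,Y)$.

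{\it Step 2: a basis of $\Pi$.} For $l\neq o$, let $p_l:[0,1]\ra H$ be the path from $e_o$ to $e_l$. Take a $k$-set $Z\not\ni o$ and a map $\ell:[N]\ra\Omega\setminus o$ whose image contains $Z$. Let $[Z,\ell]\in\Pi$ be given by the $j$-ball
\begin{equation}\label{eq:ball}
\Big\{s\in[0,1]^N\,\Big|\,\max_{\ell(c)=l}s_c=1\text{ for all }l\in Z\Big\},\qquad y_c=p_{\ell(c)}(s_c).
\end{equation}
These classes form a basis. Indeed, $C(Y^0,Y)$ splits according to the occupied set $Z$. The summand for $Z$ is spanned by those words in $C(H,\{e_i\,|\,i\notin Z\})^{\otimes N}$ which contain every $e_l$ with $l\in Z$. Each tensor factor is the direct sum of the acyclic complex spanned by $0$ and $[0,e_o]$, the complexes $\langle p_l,e_l\rangle$ for $l\in Z$, and the complexes $\langle p_l\rangle$ for $l\notin Z\cup\{o\}$. The words in $\langle p_l,e_l\rangle^{\otimes b}$ containing $e_l$ span a complex with homology $\Z$, generated by $\partial(p_l^{\otimes b})$. Products of these generators give \eqref{eq:ball}.

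{\it Step 3: the map $\Theta$.} Set $Q_1:=Q\cap\{x_o=1\}$, and identify $Q_0$ with its translate in $Q_1$. Since $Q\cap\{x_o\geq0\}=Q_1\cup(Q_0\times[0,1])$, we have $H^k_\alpha(Q,Q_0)=H^k(Q_1,Q_0)$. A $k$-cell $\kappa$ of $Q_1$ is a partition of $\Omega$ into a positive part $S_\kappa\ni o$, a negative part $S'_\kappa$, both in $\cf$, and a set $Z_\kappa$ of free coordinates. The map $f$ has no zeros on $\partial\kappa\times Y^0$ or on $\kappa\times Y$. So $\Theta$ lifts to $\theta:\Pi\ra C^k(Q_1)$, where $\theta[Z,\ell](\kappa)$ is the degree of $f$ on the product of $\kappa$ with the ball \eqref{eq:ball}.

If $Z_\kappa\neq Z$, then $f$ has no zeros on this product. If $Z_\kappa=Z$, deform the $c$th coordinate of $f$ linearly to $1-s_c(1-x_{\ell(c)})$. The result is a product of maps. Each $l\in Z$ gives a factor of degree $\pm1$, namely the parametrization of a cube as a cone with apex $(1,\dots,1)$. Each $c$ with $\ell(c)\notin Z$ gives a factor of degree $\pm1$ if $\ell(c)\in S'_\kappa$, and of degree $0$ otherwise. Thus
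\begin{equation}\label{eq:theta}
\theta[Z,\ell]=\sum\pm\kappa^*,\quad\text{over all $\kappa$ with $Z_\kappa=Z$ and $\operatorname{im}\ell\subseteq Z\cup S'_\kappa$.}
\end{equation}
When $\operatorname{im}\ell=Z\cup S'_\kappa$, this sum has just one term. So $\Theta$ maps $\Pi$ onto $H^k_\alpha(Q,Q_0)$. Since $\dim Q_0<k$, it also maps $\pi_{j-1}(Y)$ onto $H^k_\alpha(Q)$.

{\it Step 4: relations.} From now on $k\geq2$. Let $\Pi_0$ be the kernel of $\Pi\ra\pi_j(X^0,X)$. Take a $(k-1)$-set $J\not\ni o$ and a surjection $\lambda:I\ra J$, where $I\subseteq[N]$ and $N':=N-|I|\geq4r+4$. Let $\Pi_\lambda$ be spanned by the classes $[Z,\ell]$ with $J\subset Z$, $\ell^{-1}(J)=I$ and $\ell|_I=\lambda$. We claim:

\smallskip
\nin$(*)$ {\it If $\xi\in\Pi_\lambda$, and $\theta\xi$ is a combination, possibly zero, of coboundaries of cells of $Q_1\setminus Q_0$ with free set $J$, then $\xi\in\Pi_0$.}
\smallskip

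Use primes for the objects built from the members of $\cf$ avoiding $J$, the ground set $\Omega\setminus J$, and the colors $[n]\setminus I$. Then $\xi=\xi'\times D$, where $\xi'\in\Pi'$ and $D$ is the ball \eqref{eq:ball} for $(J,\lambda)$. The cells of $Q'_1$ correspond to the cells of $Q_1$ on which $J$ is free, so the product computation in Step 3 gives $\Theta'\xi'=0$.

The new ground set has $2r+1<3r$ elements. Hence $T'$ is triangle-free, with degrees at most $r+1$. By Lemma~\ref{lm:stable} and the five lemma, $\Theta':H_i(X'^0,X')\ra H_\alpha^{N'-i}(Q',Q'_0)$ is bijective for $i<N'$. These groups vanish for $i<N'-1$, as $\dim Q'\leq1$. Moreover $X'$ and $X'^0$ are simply connected, since the number of colors exceeds the maximal degree by at least $3$, see \cite{CK}. By the Hurewicz theorem, a disc representing $\psi'_*\xi'$ can be deformed into $X'$ relative to its boundary.

Define a map $(X'^0,X')\times(D,\partial D)\ra(X^0,X)$ as follows. At $(\sigma,y)$, give $S$ the weight $y_c(S)$ for $c\in I$, and the weight $\sigma(S)_c\prod_{b\in I}(1-y_b(S))$ for $c\notin I$, and normalize. The product vanishes if $S$ meets $J$. On $\partial D$ it also vanishes if $o\in S$. So the map is well defined. Its composite with $\psi'\times\mathrm{id}$ has supports contained in those of $\psi$, and is therefore linearly homotopic to $\psi$. This proves $(*)$.

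{\it Step 5: $\Pi_0$ is the kernel of $\Theta$ on $\Pi$.} Call $[Z,\ell]$ {\it simple of type $\kappa$} if $Z=Z_\kappa$, $\operatorname{im}\ell=Z\cup S'_\kappa$, and all fibers of $\ell$ over $Z$ are singletons. Orient it so that its image under $\theta$ is $\kappa^*$.

Given any $[Z,\ell]$, choose $l\in Z$ with the largest fiber, and let $\lambda$ be the part of $\ell$ over $Z\setminus l$. Then $N'\geq N/k\geq4r+4$. By \eqref{eq:theta} and $(*)$, our class is congruent modulo $\Pi_0$ to a combination of classes $[Z,\ell']\in\Pi_\lambda$ with $|\ell'^{-1}(l)|=1$ and with $\operatorname{im}\ell'$ of the form $Z\cup S'_\kappa$. Each $\ell'$ sends at least $4r+3$ colors outside $Z$, so we can repeat this for the other elements of $Z$. Thus the simple classes generate $\Pi/\Pi_0$.

By $(*)$, two simple classes of type $\kappa$ are congruent if they have the same fibers over $k-1$ elements of $Z_\kappa$. Any two injections $Z_\kappa\ra[N]$ are connected by changing one value at a time, so all simple classes of type $\kappa$ are congruent. Sending $\kappa^*$ to their common class gives a surjection $C^k(Q_1)\ra\Pi/\Pi_0$. It kills the coboundary of every $(k-1)$-cell outside $Q_0$, by $(*)$ with a bijective $\lambda$. We obtain a surjection $H^k(Q_1,Q_0)\ra\Pi/\Pi_0$ whose composite with $\Theta$ is the identity, as required.

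Finally, let $\zeta\in\pi_{j-1}(Y)$ satisfy $\Theta\zeta=0$, and write $\zeta=\partial\xi$ with $\xi\in\Pi$. Then $\Theta\xi$ comes from $H_\alpha^{k-1}(Q_0)$. By Step 3 for $T_0$, the group $\pi_j(Y^0)$ maps onto $H_\alpha^{k-1}(Q_0)$. So we may choose $\xi$ with $\Theta\xi=0$. Then $\xi\in\Pi_0$, and $\psi_*\zeta=0$.
\qed

\begin{lm}\label{lm:lift}
Let $k\geq2$, let $\Gamma$ be a group of permutations of $\Omega$ preserving $\cf$, and let $E$ be a free $\Gamma$-complex of dimension $j$. If there is an $\alpha$-map $B\times_\Gamma E\ra S^{N-1}$, then there is a $\Gamma$-map $E\ra X$.
\end{lm}
\pr Map the $(j-1)$-skeleton of $E$ equivariantly to $Y$. The obstruction cocycle has values in $\pi_{j-1}(Y)$. The adjoint of $f$ is a $\Gamma$-map from $Y$ to the space of odd maps $Q\ra\R^N\setminus0$. Since $\dim Q\leq k$, that space is $(j-2)$-connected and its $(j-1)$st homotopy group is $H^k_\alpha(Q)$. The induced map on $\pi_{j-1}$ is $\Theta$. By assumption $E$ maps equivariantly to that space, so $\Theta$ takes our cocycle to an equivariant coboundary. As $\Theta$ is onto, we can alter the map on the $(j-1)$-cells so that the cocycle has values in $\ker\Theta$. By Lemma~\ref{lm:star}, the composite with $\psi$ then extends over $E$.
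\qed

\vspace{5pt}

We shall use the following known facts. For $r\geq2$ and $k\geq1$, the automorphisms of $KG_{r,k}$ are the permutations of $\Z_m$, where $m=2r+k$, see \cite{GR}. Those of $SG_{r,k}$ form the dihedral group $\Gamma$ generated by $\tau:i\mapsto i+1$ and $\rho:i\mapsto-i$, see \cite{Br}. Schultz \cite{S3} proved the next two statements.
\begin{enumerate}
\item[(S1)] There is a $(k+1)$-dimensional orthogonal representation $W$ of $\Gamma$ and a map $S(W)\ra B(SG_{r,k})$ which commutes with $\alpha$ and $\Gamma$ and is a homotopy equivalence. The eigenvalue $-1$ of $\rho$ has multiplicity $\lceil k/2\rceil$. For even $k$ we have $W=\varepsilon\otimes(1\oplus R_1\oplus\dots\oplus R_{k/2})$. Here $\varepsilon(\tau)=-1$, $\varepsilon(\rho)=1$, and on the plane $R_i$ the element $\tau$ rotates by $2\pi i/m$, while $\rho$ reflects.
\item[(S2)] A vertex critical graph $T$ is not a homotopy test graph if, for some $j$, the $(j+1)$-fold join of $\operatorname{Aut}T$ maps equivariantly to $X_{\chi(T)+j-1}(T)$.
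\end{enumerate}

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:sg}.}
(a) Let $T$ be either graph. If $k\leq2$, then $\rho$ is a hyperplane reflection of $W$. So $\alpha\rho$ has a fixed point in $B$, which means that $\rho$ is a flip. By \cite{S2}, $h(S(W)\times_\rho S^j)\geq j+k$. Hence $\eta(n)\leq n-k-2$, and Theorem~\ref{thm:height}(a) applies.

Now let $k\geq3$, and let $\gamma$ be any flip. As a permutation it has at least $r\geq2$ transpositions. So we can choose at most $k-1$ of its orbits which together contain at least $k+1$ elements. A point of $Q^\gamma$ is constant on orbits and has at most $k$ zero coordinates. Its values on the chosen orbits therefore give an odd map $Q^\gamma\ra\R^{k-1}\setminus0$.

Let $q$ be a large power of two and $N=q+k-1$. Lemma~\ref{lm:loc} for $Q$, with twisted integer coefficients, gives $t^N=t^{k-1}u^q$. This class vanishes on $\overline Q\times_\gamma S^{q-1}$. That complex has dimension at most $N$, so $t^N$ is the only obstruction to an $\alpha$-map $Q\times_\gamma S^{q-1}\ra S^{N-1}$. By Lemma~\ref{lm:lift}, for $n=q+k$ we have $h(X_n(T))\geq q-1>n-\chi(T)$.

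(b) The positive cases are proved in \cite{S3}. In the other cases, let $E$ be the $(j+1)$-fold join of $\Gamma$. We show that, for arbitrarily large $j$, the vector bundle $W\times_\Gamma E$ embeds in the trivial bundle of rank $N=k+j$. This suffices. Indeed, $S(W)\times E\ra B\times E$ is a homotopy equivalence of free $(\zz\times\Gamma)$-complexes, so it has an equivariant inverse. The embedding thus gives an $\alpha$-map $B\times_\Gamma E\ra S^{N-1}$, and Lemma~\ref{lm:lift} and (S2) apply.

The only obstruction to the embedding is the pullback of a class $\mathfrak o\in H^j(\Gamma;\pi)$, where $\pi$ is the $(j-1)$st homotopy group of the manifold of $(k+1)$-frames in $\R^N$. For even $j$ we have $\pi=\zz$. For odd $j$ we have $\pi=\Z$, twisted by $\det W$. In both cases $2\mathfrak o=0$, and $\mathfrak o$ reduces modulo $2$ to the degree $j$ part $\overline w_j$ of $w(W)^{-1}$, see \cite[\S38]{St}. So it is enough to show that $\mathfrak o$ vanishes on a Sylow $2$-subgroup $P$. Below, $p$ is any large integer.

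If $k\geq3$ is odd, take $P=\langle\rho\rangle$ and $j=2^p-1$. The coefficient of $\overline w_j$ is $\binom{j+(k-1)/2}{j}$, which is even. As $H^j(P;\pi)$ is killed by $2$, reduction modulo $2$ is injective, and $\mathfrak o=0$.

Let $k\geq4$ be even, and let $g$ be the power of two with $2g\leq k<4g$. Set $j:=2^p-k$ if $k>2g$, and $j:=2^p-k-1$ if $k=2g$. The group $P$ is dihedral of order at least $4$. Its cohomology modulo $2$ is detected on the four-groups $V$ generated by $\tau^{m/2}$ and a reflection, see \cite{AM}. On $V$, the plane $R_i$ is the sum of the two characters whose value at $\tau^{m/2}$ is $(-1)^i$. So every character occurs in $W$ at most $\lfloor k/4\rfloor+1\leq g$ times. Let $\nu$ be the multiplicity of the trivial character. If $k=2g$, then $\nu<g$. This is clear for $k\geq8$. For $k=4$ and odd $r$ we have $\varepsilon(\tau^{m/2})=-1$, so $\nu=1$.

Write $H^*(V;\zz)=\zz[x,y]$ and $U:=(1+x)(1+y)(1+x+y)$. Then $w(W)^{-1}=FU^{-g}$, where $F$ is a polynomial of degree $3g-k-1+\nu$. By the choice of $j$,
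\[2^p-4g<j-\deg F\leq j<2^p-2g.\]
All terms of $U^{-g}$ have degrees divisible by $g$, so only its part of degree $2^p-3g$ can contribute to $\overline w_j$. By partial fractions, the degree $i$ part of $U^{-1}$ is
\[\frac{x^{i+3}+y^{i+3}+(x+y)^{i+3}}{xy(x+y)}.\]
It vanishes for $i=2^p/g-3$. Hence $\overline w_j=0$ on $P$, which settles the case of even $j$.

If $j$ is odd, then $4$ divides $k$ and $\det W=\varepsilon$. It remains to see that $H^*(P;\pi)$ is killed by $2$. For this it suffices that the Bockstein $Sq^1+\varepsilon$ is exact on $H^*(P;\zz)$. For $|P|=4$ this follows from its exactness on $\zz[\varepsilon]$ and the K\"unneth formula. For $|P|\geq8$ we have $H^*(P;\zz)=\zz[a,b,v]/(ab)$, with $Sq^1v=(a+b)v$, see \cite{AM}. Here $a=\varepsilon$ and $b$ are the two characters which are nontrivial on the generating rotation. On the summand $(\zz[a,b]/(ab))\,v^i$, the Bockstein acts as $Sq^1+a$ for even $i$, and as $Sq^1+b$ for odd $i$. The first operator is exact, since it takes $a^{2l}$ to $a^{2l+1}$ and $b^{2l+1}$ to $b^{2l+2}$ for all $l\geq0$. The second is exact by symmetry.

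(c) Let $T=KG_{r,k}$. Let $V=\zz^s$ act freely on at least $2r$ points of the ground set and fix the others. This is possible by the hypothesis. Suppose that $\thom(T,G)$ is $(j-1)$-connected and $\chi(G)\leq k+j+1$. Then the $j$-skeleton of the universal free $V$-space $EV$ maps equivariantly to $\thom(T,G)$, and hence to $X_{k+j+1}(T)$. Let $t\in H^1(\overline B\times_VEV;\zz)$ be the class of $\alpha$. Using $\mu$, we see that $t^{k+j}$ vanishes over the $j$-skeleton of $EV/V$. So it has Serre filtration at least $j+1$. The space $B$ is $(k-1)$-connected \cite{Lo}, so $H^i(\overline B;\zz)$ is spanned by $t^i$ for $i<k$. It follows that
\[t^{k+j}+\sum_{i<k}c_it^i=0\quad\text{for some }c_i\in H^*(V;\zz).\]

Let $\omega\neq0$ be a character of $V$. Splitting each free orbit into the two cosets of $\ker\omega$ gives two disjoint sets of size at least $r$, which $V$ permutes according to $\omega$. Their $r$-subsets define a cell of $B$. Its barycenter is a $V$-fixed point of $\overline B$ over which $t$ restricts to $\omega$. Hence the polynomial $z^{k+j}+\sum_{i<k}c_iz^i$ is divisible by $\prod_{\omega\neq0}(z+\omega)$ over the domain $H^*(V;\zz)$.

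Restrict the coefficients to a subgroup of order two, with cohomology $\zz[u]$. Exactly $2^{s-1}-1\geq k$ of the characters $\omega$ become $0$, and the others become $u$. The polynomial becomes divisible by $z^k$, so it equals $z^{k+j}$. But it has the root $u$, a contradiction.
\qed

\vspace{5pt}

We remark that equality in Theorem~\ref{thm:height}(a) can fail in the presence of triangles. For two triangles joined by an edge and exchanged by $\gamma$, the set $B^\gamma$ is empty. Thus $\eta(n)=n-2$ for infinitely many $n$, while the height is at most $n-3$ by Theorem~\ref{thm:bk}. We do not have a general criterion for graphs with triangles and $\chi\geq4$, nor a complete list of the Kneser graphs which are homotopy test graphs.

Finally, the two definitions of a Stiefel-Whitney test graph are not equivalent, a point left open in \cite{Ma}. The graph $K_3\times K_3$, with $\gamma$ exchanging the factors, is a test graph in our sense by Theorem~\ref{thm:bk}. Its complex $B$ receives an equivariant map from the torus $B(K_3)\times B(K_3)$. For this torus, taking the sum and the difference of the two angles gives $\overline B_j=S^1\times\overline{B(K_3)}_j$ and $t=x+t'$, where $x$ generates $H^1(S^1;\zz)$ and $t'$ has height $j+1$. For even $n$ and $j=n-3$ we get $t^{n-1}=x\,t'^{\,n-2}\neq0$. Hence $h(X_n(K_3\times K_3))\leq n-4$ for all even $n\geq4$.

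\begin{thebibliography}{BK2}

\bibitem[AM]{AM} A. Adem, R.J. Milgram, {\it Cohomology of finite groups}, Springer, 1994.

\bibitem[BK1]{BK1} E. Babson, D.N. Kozlov, {\it Complexes of graph homomorphisms}, Israel J. Math. {\bf 152} (2006), 285--312.

\bibitem[BK2]{BK2} E. Babson, D.N. Kozlov, {\it Proof of the Lov\'asz conjecture}, Ann. of Math. {\bf 165} (2007), 965--1007.

\bibitem[Br]{Br} B. Braun, {\it Symmetries of the stable Kneser graphs}, Adv. in Appl. Math. {\bf 45} (2010), 12--14.

\bibitem[CK]{CK} S.Lj. \v Cuki\'c, D.N. Kozlov, {\it Higher connectivity of graph coloring complexes}, arXiv:math/0410335.

\bibitem[DS]{DS} A. Dochtermann, C. Schultz, {\it Topology of Hom complexes and test graphs for bounding chromatic number}, arXiv:0907.5079.

\bibitem[GR]{GR} C. Godsil, G. Royle, {\it Algebraic graph theory}, Springer, 2001.

\bibitem[Ko1]{IAS} D.N. Kozlov, {\it Chromatic numbers, morphism complexes, and Stiefel-Whitney characteristic classes}, arXiv:math/0505563.

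\bibitem[Ko2]{Ko} D.N. Kozlov, {\it Cobounding odd cycle colorings}, arXiv:math/0602561.

\bibitem[Ko3]{Ko2} D.N. Kozlov, {\it Homology tests for graph colorings}, arXiv:math/0607750.

\bibitem[Lo]{Lo} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A {\bf 25} (1978), 319--324.

\bibitem[Ma]{Ma} T. Matsushita, {\it Answers to some problems about graph coloring test graphs}, arXiv:1303.1277.

\bibitem[Me]{Me} R. Meshulam, {\it Domination numbers and homology}, J. Combin. Theory Ser. A {\bf 102} (2003), 321--330.

\bibitem[Sc]{Sc} A. Schrijver, {\it Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. {\bf 26} (1978), 454--461.

\bibitem[Sz1]{S1} C. Schultz, {\it A short proof of $w_1^n(\mathrm{Hom}(C_{2r+1},K_{n+2}))=0$ for all $n$ and a graph colouring theorem by Babson and Kozlov}, arXiv:math/0507346.

\bibitem[Sz2]{S2} C. Schultz, {\it Graph colourings, spaces of edges and spaces of circuits}, arXiv:math/0606763.

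\bibitem[Sz3]{S3} C. Schultz, {\it The equivariant topology of stable Kneser graphs}, arXiv:1003.5688.

\bibitem[Sz4]{S4} C. Schultz, {\it Paths of homomorphisms from stable Kneser graphs}, arXiv:1006.0474.

\bibitem[St]{St} N. Steenrod, {\it The topology of fibre bundles}, Princeton University Press, 1951.

\end{thebibliography}

\end{document}
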